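\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\one{{\mathbf 1}}
\def\b#1{\overline{#1}}
\def\Cl{{\rm Cl}}
\def\CH{{\rm CH}}
\def\Pic{{\rm Pic}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\id{{\rm id}}
\def\im{{\rm im}}

\title[Stable isomorphisms of affine $T$-varieties of complexity one]%
{Stable isomorphisms of affine $T$-varieties \\ of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R10, 14R20, 14L30}

\begin{document}

\begin{abstract}
We determine when two simply connected smooth complex affine varieties
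with a torus action of complexity one are stably isomorphic.
For those dominated by an affine space, the Betti numbers and the
divisibility of the first Chern class form a complete system of
invariants, and we list the values that occur. In particular,
tangentially homotopy equivalent varieties of this kind are stably
isomorphic, as in Mazur's theorem for manifolds.
\end{abstract}

\maketitle

\section{The main results}
\label{sec:main}

The aim of this article is to solve the stable isomorphism problem for
simply connected smooth affine varieties~$X$ with a torus action of
\emph{complexity one}, that is, with an effective action of a torus of
dimension $\dim(X)-1$. The ground field is $\CC$. Two varieties $X$
and $X'$ are \emph{stably isomorphic} if
$X \times \CC^a \cong X' \times \CC^{a'}$ holds for some $a,a' \ge 0$;
no compatibility with torus actions is asked for. The generalised
Zariski cancellation problem is to find out how much of $X$ survives
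in its stable isomorphism class.

For closed differentiable manifolds, the answer is Mazur's
theorem~\cite{Ma}: only the homotopy type and the stable tangent bundle
survive. For affine varieties there is no such statement in general,
since varieties of nonnegative logarithmic Kodaira dimension survive
completely~\cite{IiFu}. The question is whether it holds for varieties
with many affine lines. The classical source of stable isomorphisms is
Danielewski's fibre product of two affine bundles over a common
base~\cite{Da,Fi}. It underlies the work on fibred
surfaces~\cite{FlKaZa} and on exotic three-spheres~\cite{DuFi};
see~\cite{GaPe} for recent examples of non-cancellation. A second source
is Asanuma's re-embedding of the centre of an affine
modification~\cite{As}; see~\cite{ADWW} for its relation to the failure
of cancellation for affine spaces of dimension at least
four~\cite{OA,ADWW}. We use both methods and add a third one, an
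algebraic handle slide, which changes the base of the affine bundle.
Together they yield a Mazur type theorem in complexity one and
arbitrary dimension.

We begin with the varieties in question. Their Cox rings are the
algebras of Type~1 of Hausen and Wrobel~\cite{HaWr}.
We write $\TT^n := (\CC^*)^n$.

\begin{construction}
\label{constr:B}
Let $A = (a_1,\ldots,a_r)$ consist of pairwise different complex numbers
and let $l = (l_1,\ldots,l_r)$ consist of primitive vectors
$l_i \in \ZZ_{>0}^{k_i+1}$, where $k_i \ge 1$. For each $i$, take a
\emph{block} of variables $T_i = (T_{i0},\ldots,T_{ik_i})$ and set
$$
\b{X}(A,l) \ := \
\{(z,T_1,\ldots,T_r); \ T_i^{l_i} = z-a_i \text{ for } i = 1,\ldots,r\}.
$$
This is a smooth irreducible affine variety, acted on by the torus
$$
G(l) \ := \ G(l_1) \times \ldots \times G(l_r),
\qquad
G(l_i) \ := \ \{t \in \TT^{k_i+1}; \ t^{l_i} = 1\}.
$$
For $r \ge 2$ and a subtorus $H \subseteq G(l)$ acting freely, we obtain
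a smooth affine variety
$$
B(A,l,H) \ := \ \b{X}(A,l)/H
$$
with an action of complexity one of $T := G(l)/H$. With $m := \dim(T)$,
the \emph{type} of $B(A,l,H)$ is $(m;k_1,\ldots,k_r)$, where the order of
the $k_i$ is disregarded. We call $l_i$ \emph{linear} if one of its
entries equals one, and we write $l = \one$ if all entries of all
$l_i$ equal one.
\end{construction}

\begin{proposition}
\label{prop:structure}
Let $X$ be a simply connected smooth affine variety with a torus action
of complexity one. Then $X$ is an affine space or a vector bundle over
some $B(A,l,H)$. In the second case, $X$ is dominated by an affine space
if and only if at most one of the $l_i$ is not linear.
\end{proposition}

Being dominated by an affine space is invariant under stable
isomorphisms, so the two cases can be treated separately. Our main result
concerns the dominated case. The \emph{divisibility} of a nonzero element
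of a lattice is the largest integer dividing it, and the divisibility
of zero is zero.

\begin{theorem}
\label{thm:main}
Let $X$ and $X'$ be simply connected smooth affine varieties, each
admitting a torus action of complexity one and dominated by an affine
space. Then the following statements are equivalent.
\begin{enumerate}
\item
The varieties $X$ and $X'$ are stably isomorphic.
\item
There is a homotopy equivalence $f \colon X \to X'$ with
$f^*c_1(X') = c_1(X)$.
\item
The varieties $X$ and $X'$ have the same Betti numbers, and
$c_1(X) \in H^2(X,\ZZ)$ and $c_1(X') \in H^2(X',\ZZ)$ have the same
divisibility.
\end{enumerate}
\end{theorem}

In particular, the moduli $A$ disappear, and the exponents $l$ and the
position of $H$ in $G(l)$ matter only through a single integer.
Here is the list of all classes.

\begin{theorem}
\label{thm:list}
The stable isomorphism classes of the varieties of
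Theorem~\ref{thm:main}, other than the class of the affine spaces,
correspond bijectively to the tuples of integers
$$
(m;k_1,\ldots,k_r;d),
\qquad
r \ge 2, \quad
1 \le k_r \le \ldots \le k_1 \le m \le k_1+\ldots+k_r,
\quad d \ge 0,
$$
where $d=0$ in case $m = k_1+\ldots+k_r$. Here $(m;k_1,\ldots,k_r)$ is
the type of the base $B(A,l,H)$ and $d$ is the divisibility of $c_1$.
The Betti numbers are given by
$$
\sum_{j \ge 1} b_{j+1} t^j
\ = \
1 + (r-1)(1+t)^m - \sum_{i=1}^r (1+t)^{m-k_i}.
$$
\end{theorem}

The remaining case shows the opposite behaviour. It needs only a standard
argument in the spirit of~\cite{IiFu} and is included for completeness.

\begin{proposition}
\label{prop:rigid}
Let $X$ and $X'$ be vector bundles over varieties $B$ and $B'$ from
Construction~\ref{constr:B}, neither of them dominated by an affine
space. Then $X$ and $X'$ are stably isomorphic if and only if there is an
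isomorphism $B \to B'$ identifying the two vector bundles after adding
trivial summands.
\end{proposition}

All proofs are given in Section~\ref{sec:proofs}, and
Section~\ref{sec:ex} discusses threefolds. We do not treat nontrivial
fundamental groups and do not determine the least number of variables
to be added. Our results do not decide the cancellation problem for
$\CC^3$, whose standard candidates, the Koras--Russell threefolds, are of
complexity two.

\section{Proofs of the main results}
\label{sec:proofs}

We first pass from our varieties to toric prevarieties. Then we provide
two operations on the latter, Propositions~\ref{prop:exchange}
and~\ref{prop:slide}, and show in Proposition~\ref{prop:normalform} that
they lead to a normal form. The invariants are computed in
Proposition~\ref{prop:invariants}.

A \emph{prevariety} is an integral scheme of finite type over $\CC$, not
necessarily separated. An \emph{affine bundle} is a Zariski locally
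trivial bundle with fibre $\CC^c$ and affine linear transition maps.
A \emph{tower} is a composition of affine bundles. For smooth
prevarieties, we write $Y \approx Y'$ if some prevariety is a tower over
both. Given line bundles $\LL$ on $Y$ and $\LL'$ on $Y'$, we write
$(Y,\LL) \approx (Y',\LL')$ if their pullbacks to some common tower are
isomorphic. Taking fibre products shows that both relations are
transitive. Pullback along a tower is an isomorphism of Picard groups and
hence preserves divisibility. We denote the canonical bundle of $Y$ by
$\omega_Y$.

\begin{lemma}
\label{lem:tower}
Let $X \approx X'$ be smooth affine varieties. Then some
$X \times \CC^a$ is isomorphic to a vector bundle over $X'$. If moreover
$(X,\omega_X) \approx (X',\omega_{X'})$ holds and $\CH^p(X') = 0$ for
all $p \ge 2$, then $X$ and $X'$ are stably isomorphic.
\end{lemma}

\begin{proof}
An affine bundle over an affine variety has a section and thus is a
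vector bundle. By Lindel's theorem~\cite{Li}, every vector bundle on the
total space of a vector bundle over a smooth affine variety is pulled
back from the base. So any tower over a smooth affine variety is
isomorphic over that variety to a vector bundle.

Let $Y$ be a common tower, identify it with a vector bundle $E$ over $X$
and choose $F$ such that $E \oplus F$ is trivial. The pullback $Y_1$ of
$F$ to $Y$ is isomorphic to $X \times \CC^a$. Being a tower over $X'$, it
is also a vector bundle $E'$ over $X'$. This proves the first assertion.

The bundle $\omega_{Y_1}$ is the pullback of $\omega_X$ as well as of
$\omega_{X'} \otimes \det(E')^{-1}$. Under the additional assumptions, we
can thus choose $Y$ such that $\det(E')$ is trivial. The subgroup of
$K_0(X')$ of classes with rank zero and trivial determinant is filtered
by quotients of the groups $\CH^p(X')$ with $p \ge 2$,
see~\cite[Chap.~15]{Fu}. Hence it vanishes, and $E'$ becomes trivial
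after adding a trivial bundle.
\end{proof}

The bases of our affine bundles are toric prevarieties in the sense
of~\cite{AcHa}. We use the same letter for a homomorphism of tori and
the induced map on the lattices of one-parameter subgroups.

\begin{construction}
\label{constr:Z}
Let $T$ be an $m$-dimensional torus with lattice $N$ of one-parameter
subgroups and let $k := k_1+\ldots+k_r$. We call a homomorphism
$$
\varphi = (\varphi_1,\ldots,\varphi_r) \colon \
\ZZ^k = \ZZ^{k_1} \oplus \ldots \oplus \ZZ^{k_r} \ \to \ N
$$
\emph{admissible of type} $(m;k_1,\ldots,k_r)$ if each $\varphi_i$ is a
split injection. Let $Z_i \cong \CC^{k_i} \times \TT^{m-k_i}$ be the
affine toric $T$-variety given by the image of the positive orthant under
$\varphi_i$. Gluing the $Z_i$ along $T$ yields a smooth prevariety
$Z(\varphi)$. Each canonical basis vector $e_{ij} \in \ZZ^{k_i}$ defines
an invariant prime divisor $D_{ij}$, and each linear form $w$ on $\ZZ^k$
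defines a line bundle
$$
\LL_w \ := \ \OO\Bigl(\sum w(e_{ij}) D_{ij}\Bigr).
$$
If $\varphi$ is surjective, then $\LL_w \mapsto w \vert_{\ker(\varphi)}$
identifies $\Pic(Z(\varphi))$ with the dual lattice of $\ker(\varphi)$.
We write $D_{ij}$ also for the preimage of $D_{ij}$ in an affine bundle.
\end{construction}

If $l_i$ is linear, then we fix a variable $y_i$ of exponent one in the
$i$-th block and denote the others by $x_i = (x_{i1},\ldots,x_{ik_i})$.
So $T_i^{l_i} = \mu_i y_i$ holds with a monomial $\mu_i$ in~$x_i$. If all
$l_i$ are linear, then the coordinates $x_{ij}$ identify $G(l)$
with $\TT^k$.

\begin{lemma}
\label{lem:bundle}
Let all $l_i$ be linear, $\varphi$ admissible and $E$ a finite
dimensional $\TT^k$-module. Let $g \in \TT^k$ act on $T$ as multiplication
by $\varphi(g)^{-1}$. Then $\TT^k$ acts freely on
$\b{X}(A,l) \times T \times E$ and the quotient is an affine variety which
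is an affine bundle over $Z(\varphi)$. In particular, $B(A,l,H)$ is an
affine bundle over $Z(\varphi)$, where
$\varphi \colon \TT^k \to \TT^k/H$ is the projection.
\end{lemma}

\begin{proof}
Let $U_i \subseteq \CC^k$ be the set of points whose coordinates outside
the $i$-th block are all nonzero, and let $U$ be the union of the $U_i$.
As the $a_i$ are pairwise different, the $x_{ij}$ define an equivariant
morphism $\b{X}(A,l) \to U$. Over $U_i$, it is trivial with fibre
coordinate $y_i$, and the transition maps
$y_j = (\mu_iy_i+a_i-a_j)/\mu_j$ are affine linear. The isotropy groups on
$U_i$ lie in $\TT^{k_i}$, which is embedded into $T$ by $\varphi_i$.
Thus the action on $U_i \times T$ is free with quotient $Z_i$, and
$(U_i \times T \times \CC \times E)/\TT^k$ is a vector bundle over $Z_i$.
These bundles glue to an affine bundle over $Z(\varphi)$.

For the supplement, note that $\TT^{k_i}$ has fixed points in
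$\b{X}(A,l)$. So $H$ acts freely if and only if it meets each
$\TT^{k_i}$ trivially, which means that the projection $\varphi$ is
admissible. Now take $E=0$.
\end{proof}

Our first operation exchanges one block. The proof is an equivariant
form of Asanuma's argument~\cite{As}.

\begin{proposition}
\label{prop:exchange}
Let $r \ge 2$, let $l_2,\ldots,l_r$ be linear and let
$l' = (l_1',l_2,\ldots,l_r)$ with a primitive
$l_1' \in \ZZ_{>0}^{k_1+1}$. Identify $G(l')$ with $G := G(l)$ by means of
an arbitrary isomorphism $G(l_1') \to G(l_1)$. Then there are $G$-modules
$P,P'$ and a $G$-equivariant isomorphism
$$
\b{X}(A,l) \times P' \ \cong \ \b{X}(A,l') \times P.
$$
\end{proposition}

\begin{lemma}
\label{lem:graph}
Let a torus $G$ act on affine varieties $O$ and $Y$, let
$f \colon O \to Y$ be an equivariant closed embedding and
$h \colon O \to E$ an equivariant morphism to a $G$-module. Then some
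equivariant automorphism of $Y \times E$ sends $(f(o),0)$ to
$(f(o),h(o))$ for all $o \in O$.
\end{lemma}

\begin{proof}
Homogeneous functions on $O$ lift to homogeneous functions on $Y$. Thus
$h$ extends to an equivariant morphism $Y \to E$, and we translate
by this extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
Let $P$ and $P'$ be the copies of $\CC^{k_1+1}$ given by the first blocks
for $l$ and $l'$, with coordinates $T_1$ and $T_1'$. For
$i = 2,\ldots,r$, set $c_i := a_i-a_1 \ne 0$ and consider
$$
C_i \ := \ \{T_1^{l_1} = c_i\} \ \subseteq \ P,
\qquad
C_i' \ := \ \{(T_1')^{l_1'} = c_i\} \ \subseteq \ P'.
$$
Since $l_1$ and $l_1'$ are primitive, $G(l_1') \to G(l_1)$ extends to an
automorphism $\sigma$ of $\TT^{k_1+1}$ with
$\sigma(t)^{l_1} = t^{l_1'}$. It induces an equivariant isomorphism from
the disjoint union of the $C_i'$ onto that of the $C_i$. Applying
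Lemma~\ref{lem:graph} twice and passing through the graph of this
isomorphism, we obtain an equivariant automorphism $\Psi$ of
$P \times P'$ that maps $C_i \times 0$ onto $0 \times C_i'$ for every $i$.

Let $\mathfrak{a}_i$ be the ideal of $C_i \times 0$. It is generated by
$T_1^{l_1}-c_i$ and the $T_{1j}'$. Consider
$$
S \ := \ \CC[x_2,\ldots,x_r,T_1,T_1']
\bigl[\mu_2^{-1}\mathfrak{a}_2,\ldots,\mu_r^{-1}\mathfrak{a}_r\bigr].
$$
The $\mathfrak{a}_i$ are pairwise comaximal, so $T_{1j}'$ lies in their
product. Hence $S$ contains $T_{1j}'/\mu$, where
$\mu := \mu_2 \cdots \mu_r$. On $\b{X}(A,l)$ we have
$y_i = (T_1^{l_1}-c_i)/\mu_i$. Therefore
$$
S \ = \ \OO(\b{X}(A,l))[T_{10}'/\mu,\ldots,T_{1k_1}'/\mu],
$$
which is the coordinate ring of the product of $\b{X}(A,l)$ with a twist
of $P'$ by a character. In the same way, the ideals of the
$0 \times C_i'$ yield the product of $\b{X}(A,l')$ with a twist of $P$.
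The map $\Psi$ identifies the two rings equivariantly. Renaming the
twisted modules gives the assertion.
\end{proof}

The second operation is the handle slide. It detaches one toric chart and
attaches it again in a different direction.

\begin{proposition}
\label{prop:slide}
Let $r \ge 2$ and let $\varphi \colon \ZZ^k \to N$ be admissible and
surjective. Let $g \in \GL(\ZZ^k)$ be the identity on all summands except
$\ZZ^{k_i}$ and assume one of the following.
\begin{enumerate}
\item
We have $g(\ZZ^{k_i}) = \ZZ^{k_i}$.
\item
On $\ZZ^{k_i}$, we have $g = \id + b$ with
$b \colon \ZZ^{k_i} \to \bigoplus_{j \ne i} \ZZ^{k_j}$, and $\varphi g$
is admissible.
\end{enumerate}
Then $(Z(\varphi),\LL_w) \approx (Z(\varphi g),\LL_{wg})$ holds for every
linear form $w$ on $\ZZ^k$.
\end{proposition}

We need three lemmas. The derivations in the first one are among
those studied in~\cite{ArHaHeLi}.

\begin{lemma}
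\label{lem:flows}
On $Y := \b{X}(A,\one)$, where $r \ge 1$, there are actions
$\alpha_1,\ldots,\alpha_s$ of the additive group, normalized by $\TT^k$,
with the following property. For any variety $S$ and any two morphisms
$p,p' \colon S \to Y$ with invertible components $x_{ij}$, there are
$h_1,\ldots,h_s \in \OO(S)$ such that
$p' = \alpha_s(h_s) \cdots \alpha_1(h_1) \, p$. In particular, $Y$ is
dominated by an affine space.
\end{lemma}

\begin{proof}
Choose a variable $v_i$ in each block and let $\nu_i$ be the product of
the other variables of that block. We obtain a homogeneous locally
nilpotent derivation by
$$
z \ \mapsto \ \nu_1 \cdots \nu_r,
\qquad
v_i \ \mapsto \ \prod_{j \ne i} \nu_j,
$$
sending all other variables to zero. A morphism as in the statement is
determined by its components $x_{ij}$ and $z$. Taking $v_i = y_i$ for all
$i$, we can change $z$ arbitrarily while keeping all the $x_{ij}$.

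To change one component $x_{ij}$, first achieve $z=a_i$. Then $y_i=0$
holds. Now take $v_i = x_{ij}$ and $v_{i'} = y_{i'}$ for $i' \ne i$. Along
our morphism, $\nu_i$ vanishes and the other $\nu_{i'}$ are units. So the
flow moves only $x_{ij}$, and it can move it to any prescribed unit.
We do this for all $x_{ij}$ in turn and finally adjust $z$. For the
supplement, take $S$ to be a point.
\end{proof}

\begin{lemma}
\label{lem:twist}
Let $Y$ be as in Lemma~\ref{lem:flows}, let $\psi \colon \TT^k \to T$ be
admissible and let $\TT^k$ act on $T$ via $\psi$ as in
Lemma~\ref{lem:bundle}. Let $p_0 \in Y$ be a point with all $x_{ij}=1$
and $z \notin A$. Let $\beta \colon T \to \TT^k$ be a homomorphism such
that $\gamma(t) := \psi(\beta(t))t$ is an automorphism of $T$. Then there
are a $\TT^k$-module $E$ and an equivariant automorphism $\Phi$ of
$Y \times T \times E$ with
$$
\Phi(p_0,t,0) \ = \ (\beta(t)p_0,t,0)
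\qquad \text{for all } t \in T.
$$
\end{lemma}

\begin{proof}
Let $\TT^k$ act on $O := \TT^k \times T$ by translation on the first
factor. Define equivariant morphisms $f,f' \colon O \to Y \times T$ by
$$
f(u,t) \ := \ u \cdot (p_0,t),
\qquad
f'(u,t) \ := \ u \cdot (\beta(t)p_0,t) \ = \ f(u\beta(t),\gamma(t)).
$$
The orbit of $p_0$ is free and is a fibre of $z$. So $f$ and $f'$ are
closed embeddings. Lemma~\ref{lem:flows} provides $h_j \in \OO(T)$ with
$\beta(t)p_0 = \alpha_s(h_s(t)) \cdots \alpha_1(h_1(t))p_0$. Define
characters $\chi_j$ by $u\alpha_j(c)u^{-1} = \alpha_j(\chi_j(u)c)$ and
let $E := \CC^s$ have the weights $\chi_1,\ldots,\chi_s$. Then
$h(u,t) := (\chi_j(u)h_j(t))_j$ is an equivariant morphism $O \to E$, and
$$
(p,t,c) \ \mapsto \ (\alpha_s(c_s) \cdots \alpha_1(c_1)p, \, t, \, c)
$$
is an equivariant automorphism of $Y \times T \times E$ carrying $(f,h)$
to $(f',h)$. By Lemma~\ref{lem:graph}, we can pass from $(f,0)$ to $(f,h)$
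and from $(f',h)$ to $(f',0)$.
\end{proof}

For the third lemma, let $V$ be a variety containing $T \times \CC^c$ as
an open subset. Let $Z_0$ be a smooth affine toric $T$-variety and
$\delta \in \OO(Z_0)$ a character with zero set $Z_0 \setminus T$. For
$M \in \GL_c(\OO(T))$, let $W(Z_0,M)$ be the prevariety obtained by gluing
$Z_0 \times \CC^c$ to $V$ along $T \times \CC^c$ via
$(t,\xi) \mapsto (t,M(t)\xi) \in V$. We call
$(Z_0 \setminus T) \times \CC^c$ its \emph{boundary}.

\begin{lemma}
\label{lem:extend}
Let $\gamma$ be a group automorphism of $T$ and $\Phi$ an automorphism of
$V$ with $\Phi(t,0) = (\gamma(t),0)$. Let $Z_0'$ be the toric variety such
that $\gamma$ extends to an isomorphism $Z_0 \to Z_0'$, and set
$\delta' := \delta \circ \gamma^{-1}$. Then there is a
$J \in \GL_c(\OO(T))$ such that, for all large $e$, the map $\Phi$ extends
to an isomorphism
$$
W(Z_0,\delta^e) \ \to \ W(Z_0',(\delta')^e J)
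$$
which is $\gamma \times \id$ on the boundary. Moreover, if
$f \in \OO(T \times \CC^c)$ restricts to a character $\chi$ on
$T \times 0$, then $f/\chi$ is a unit near the boundary of
$W(Z_0,\delta^e)$ for all large~$e$.
\end{lemma}

\begin{proof}
Let $v$ be the vector of fibre coordinates on
$T \times \CC^c \subseteq V$. The localization $R$ of $\OO(T)[v]$ at
$1+(v)$ is the ring of germs of regular functions along $T \times 0$.
So $\Phi^*$ is an automorphism of $R$ preserving the ideal $I := (v)$. It
acts bijectively on the free $\OO(T)$-module $I/I^2$. Thus we can choose
$J$ such that $v' := J^{-1}v$ satisfies
$$
\Phi^*v' \equiv v \bmod I^2,
\qquad\text{and we have}\qquad
\Phi^*\chi \equiv \chi \circ \gamma \bmod I
$$
for every character $\chi$ of $T$. The fibre coordinates of the two new
charts are $\xi = \delta^{-e}v$ and $\xi' = (\delta')^{-e}v'$. Let $R_e$
be the localization of $\OO(Z_0)[\xi]$ at $1+(\delta)$; this is the ring
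of germs along the boundary, and $1+\delta R_e$ is a group of units.
A given element of $R$ involves only finitely many coefficients from
$\OO(T) = \OO(Z_0)[\delta^{-1}]$. Substituting $v = \delta^e\xi$, we
see that, for large $e$, a given element of $I$ lies in $\delta R_e$ and a
given element of $I^2$ lies in $\delta^{e+1}R_e$. This proves the
supplement. Applying it to a basis of the character lattice and to
$\Phi^*v'-v$, we obtain for large $e$ and all characters $\chi$
$$
\Phi^*\chi \ \in \ (\chi \circ \gamma)(1+\delta R_e),
\qquad
\Phi^*\xi' \ = \ (\Phi^*\delta')^{-e} \, \Phi^*v'
\ \equiv \ \xi \bmod \delta R_e.
$$
Hence $\Phi^*$ maps $\OO(Z_0')[\xi']$ into $R_e$. So $\Phi$ extends to a
morphism of the glued prevarieties, which is $\gamma \times \id$ on the
boundary. The same applies to $\Phi^{-1}$. Near the boundary, the two
compositions take values in one affine chart and equal the identity on a
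dense open set. Thus the extensions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
In case~(1), we may assume $i=1$. By Lemma~\ref{lem:bundle}, the quotients
of $\b{X}(A,\one)$ by the subtori $\ker(\varphi)$ and $\ker(\varphi g)$
are affine bundles over $Z(\varphi)$ and $Z(\varphi g)$. The pullbacks of
$\LL_w$ and $\LL_{wg}$ are the line bundles associated with the characters
$w$ and $wg$. Proposition~\ref{prop:exchange}, applied to $l=l'=\one$ and
the identification $g$, gives the assertion after passing to the
quotients.

In case~(2), we may assume $i=r$. Set
$\psi := (\varphi_1,\ldots,\varphi_{r-1})$, $k' := k-k_r$ and
$\varphi_r' := \varphi_r + \psi b$. We have
$$
N \ = \ \im(\varphi_r) + \im(\psi) \ = \ \im(\varphi_r') + \im(\psi).
$$
Changing the basis vectors of a complement of $\im(\varphi_r)$ by elements
of $\im(\varphi_r)$, we find a complement $C \subseteq \im(\psi)$.
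Likewise, $\im(\varphi_r')$ has a complement $C' \subseteq \im(\psi)$.
Choose $\gamma \in \GL(N)$ with $\gamma\varphi_r = \varphi_r'$ and
$\gamma(C) = C'$. Then $\gamma-\id$ maps $C$ into $\im(\psi)$. Thus there
is a homomorphism $\beta \colon N \to \ZZ^{k'}$ with
$$
\gamma \ = \ \id + \psi\beta,
\qquad
\beta\varphi_r \ = \ b.
$$

Apply Lemma~\ref{lem:twist} to $\psi$, $\beta$ and the variety $Y$ defined
by the first $r-1$ blocks. By Lemma~\ref{lem:bundle}, the affine variety
$V := (Y \times T \times E)/\TT^{k'}$ is an affine bundle over $Z(\psi)$.
We identify the preimage of $T$ with the slice on which all $x_{ij}$ equal
one. Then $z-z(p_0)$ and the coordinates of $E$ trivialize this affine
bundle as $T \times \CC^c$, and $(t,0)$ is the class of $(p_0,t,0)$. The
automorphism $\Phi$ descends to $V$, where it satisfies
$\Phi(t,0) = (\gamma(t),0)$.

Now apply Lemma~\ref{lem:extend} with $Z_0 := Z_r$. Then $Z_0'$ is the
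chart defined by $\varphi_r'$. We obtain an isomorphism
$\Phi \colon W \to W'$, where, by construction, $W$ is an affine bundle
over $Z(\varphi)$ and $W'$ is one over $Z(\varphi g)$. So
$Z(\varphi) \approx Z(\varphi g)$ holds.

It remains to compare the line bundles. We have
$\Phi^*D_{rj}' = D_{rj}$. For $i<r$, the fraction
$f_{ij} := \Phi^*x_{ij}/x_{ij}$ is invariant. It descends to a rational
function on $V$ with divisor $\Phi^*D_{ij}'-D_{ij}$. It is regular on
$T \times \CC^c$ and restricts on $T \times 0$ to the component
$\beta_{ij}$ of $\beta$. By the supplement of Lemma~\ref{lem:extend}, for
large $e$, its order along $D_{rj'}$ is that of $\beta_{ij}$, namely the
$(i,j)$-th coordinate of $b(e_{rj'})$. This gives linear equivalences
$$
\Phi^*D_{ij}' \ \sim \ D_{ij} - \sum_{j'} b(e_{rj'})_{ij} D_{rj'}
$$
on $W$. Since $wg(e_{ij}) = w(e_{ij})$ for $i<r$ and
$wg(e_{rj'}) = w(e_{rj'}) + w(b(e_{rj'}))$, we conclude
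$\Phi^*\LL_{wg} \cong \LL_w$.
\end{proof}

\begin{proposition}
\label{prop:normalform}
Let $\varphi$ and $\varphi'$ be admissible, surjective and of the same
type with $r \ge 2$. Let $\LL$ on $Z(\varphi)$ and $\LL'$ on $Z(\varphi')$
be line bundles of the same divisibility. Then
$(Z(\varphi),\LL) \approx (Z(\varphi'),\LL')$ holds.
\end{proposition}

\begin{proof}
Order the blocks such that $k_1$ is maximal. We may assume that
$N = \ZZ^{k_1} \oplus N_0$ and that $\varphi_1 = \varphi_1'$ is the
inclusion of the first summand. For $i \ge 2$, write
$\varphi_i = (p_i,q_i)$ and fix a split injection
$\iota_i \colon \ZZ^{k_i} \to \ZZ^{k_1}$. Note that $(\iota_i,q_i)$ is a
split injection whatever $q_i$ is. So Proposition~\ref{prop:slide}~(2),
with $b = \iota_i-p_i$, allows us to assume $p_i = \iota_i$ for all
$i \ge 2$. Then $\varphi$ is determined by the surjection
$$
q \ := \ (q_2,\ldots,q_r) \colon \ \ZZ^{k-k_1} \ \to \ N_0,
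$$
and the projection $\ZZ^k \to \ZZ^{k-k_1}$ identifies $\ker(\varphi)$ with
$\ker(q)$. We treat $\varphi'$ in the same way. The line bundles become
linear forms $w$ on $\ker(q)$ and $w'$ on $\ker(q')$ of the same
divisibility. Since $q$ and $q'$ split, there is an
$h \in \GL(\ZZ^{k-k_1})$ with
$$
q' \ = \ qh,
\qquad
w' \ = \ wh \text{ on } \ker(q').
$$
Write $h$ as a product of elementary matrices and sign changes. Each
factor affects one block $i \ge 2$. If it preserves this block, we realize
it by Proposition~\ref{prop:slide}~(1) and then restore $p_i = \iota_i$ as
before. Otherwise, it replaces $q_i$ with $q_i+q_jb_0$ for some
$j \ne 1,i$. This is realized by Proposition~\ref{prop:slide}~(2) with
$b = (-\iota_jb_0,b_0)$, taking values in $\ZZ^{k_1} \oplus \ZZ^{k_j}$,
which keeps $p_i=\iota_i$. The product $g$ of all these operations fixes
$\ZZ^{k_1}$ and induces $h$ on the quotient. Hence it satisfies
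$\varphi g = \varphi'$ and transforms $w$ into $w'$.
\end{proof}

\begin{proposition}
\label{prop:invariants}
Let $\varphi$ be admissible and surjective with $r \ge 2$, and let the
variety $X$ be an affine bundle over $Z(\varphi)$.
\begin{enumerate}
\item
The variety $X$ is simply connected and its Betti numbers are given by the
formula of Theorem~\ref{thm:list}. They determine the type of $\varphi$
and differ from those of a point.
\item
The map $c_1 \colon \Pic(X) \to H^2(X,\ZZ)$ is injective and preserves
divisibility.
\item
We have $\CH^p(X) = 0$ for all $p \ge 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_0$ and $X_i$ be the preimages of $T$ and $Z_i$, and set
$N_i := \im(\varphi_i)$. Up to homotopy, $X_0 \subseteq X_i$ is the map of
tori given by $N \to N/N_i$. As the $N_i$ generate $N$, the surjection
$N = \pi_1(X_0) \to \pi_1(X)$ is trivial. Any two of the $X_i$ intersect
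in $X_0$, so we have a Mayer--Vietoris sequence
$$
\ldots \to H_{j+1}(X) \to
\Bigl\{(c_i) \in \bigl({\textstyle\bigwedge^j} N\bigr)^r; \ \sum c_i = 0\Bigr\}
\to \bigoplus_i {\textstyle\bigwedge^j} (N/N_i) \to H_j(X) \to \ldots
$$
For $j \ge 1$, the middle map is surjective, because $\bigwedge^j N$ is the
sum of the kernels $N_i \wedge \bigwedge^{j-1}N$. This yields
$$
b_{j+1} \ = \ (r-1)\binom{m}{j} - \sum_i \binom{m-k_i}{j},
\qquad j \ge 1,
$$
which is the asserted formula. Read as a polynomial in $1+t$, it has the
leading term $(r-1)(1+t)^m$, and the other terms determine the $k_i$.

For~(2), consider the exact sequence
$H^1(X_0) \to H^2(X,X_0) \to H^2(X) \to H^2(X_0)$ with integral
coefficients. The second group is free on the $D_{ij}$, and the first map
sends a character to its divisor. So $\Pic(X)$ embeds into $H^2(X)$ with
torsion free quotient.

For~(3), note that the preimages of the $T$-orbits stratify $X$ by open
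subsets of affine spaces. Thus $\CH^p(X)$ is generated by the closures of
the strata of codimension $p$. These are transversal intersections of $p$
divisors $D_{ij}$ with a common index $i$. Since $\varphi_i$ splits, a
suitable character shows that $D_{ij}$ is linearly equivalent to a
combination of the $D_{i'j'}$ with $i' \ne i$. The latter meet no divisor
of the $i$-th block. So our generators vanish for $p \ge 2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We may assume $\dim(X) \ge 2$. As $H^1(X,\ZZ)$ vanishes, $X$ has only
constant units. Moreover, $X$ is birational to the product of a curve and
a torus, and the curve must be rational. So $X$ is rational and $\Cl(X)$
is finitely generated. It is torsion free, because $X$ has no nontrivial
unramified cyclic covers.

By~\cite[Thms.~1.7, 1.8 and Cor.~1.9]{HaWr}, a normal rational affine
variety of complexity one with only constant units is the quotient of the
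spectrum $\b{X}$ of its Cox ring by the diagonally acting quasitorus $H$
with character group $\Cl(X)$, and $\b{X}$ is of one of two forms. In
Type~2, it is cut out by trinomials and is positively graded. In Type~1,
it is the product of a module $\CC^s$ and a variety with equations
$T_i^{l_i} = z-a_i$, where the $a_i$ are pairwise different and the $l_i$
are arbitrary tuples of positive integers. In our situation, $H$ is a
torus and $\b{X}$ is factorial. As $X$ is smooth, $H$ acts freely,
see~\cite[Chap.~1]{ArDeHaLa}.

In Type~2, the origin is fixed. Thus $H$ is trivial and $X = \b{X}$ is
smooth and positively graded, hence an affine space. In Type~1, we
eliminate the blocks consisting of a single variable with exponent one. If
at most one block remains, then $\b{X}$ is an $H$-module and again $X$ is
an affine space. Otherwise, factoriality means that all $l_i$ are
primitive~\cite[Thm.~1.2~(iv)]{HaWr}. Then $H$ acts freely on
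$\b{X}(A,l) \times 0$, and $X$ is a vector bundle over $B := B(A,l,H)$.

Assume that $l_2,\ldots,l_r$ are linear. Proposition~\ref{prop:exchange}
replaces $l_1$ with a linear vector and preserves freeness of the
$H$-action. So Lemma~\ref{lem:bundle} provides an admissible surjective
$\varphi$ of the same type as $B$ with
\begin{equation}
\label{eq:reduce}
X \ \approx \ B \ \approx \ Z(\varphi) \ \approx \
B(A,\one,\ker(\varphi)).
\end{equation}
Lemmas~\ref{lem:flows} and~\ref{lem:tower} show that $X$ is dominated by
an affine space.

Now assume that $l_1$ and $l_2$ are not linear. Any morphism $\CC \to B$
lifts to $\b{X}(A,l)$ and thus yields a polynomial $z$ such that $z-a_1$
and $z-a_2$ have only multiple roots. If $z$ had degree $e>0$, then its
derivative would have at least $e/2+e/2$ zeros, counted with multiplicity.
So $z$ is constant on all polynomial curves in $B$, and $X$ is not
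dominated by an affine space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly, (1) implies~(2) and (2) implies~(3). Assume~(3). If one of the
varieties is an affine space, then so is the other, by~\eqref{eq:reduce}
and Proposition~\ref{prop:invariants}~(1). Otherwise, \eqref{eq:reduce}
gives
$$
(X,\omega_X) \ \approx \ (Z(\varphi),\LL),
\qquad
(X',\omega_{X'}) \ \approx \ (Z(\varphi'),\LL')
$$
with suitable line bundles $\LL$ and $\LL'$. Towers of varieties preserve
cohomology, Picard groups and Chow groups, so the assertions of
Proposition~\ref{prop:invariants} hold for $X$ and~$X'$. Hence $\varphi$
and $\varphi'$ are of the same type, and $\LL$ and $\LL'$ have the same
divisibility. Proposition~\ref{prop:normalform} yields
$(X,\omega_X) \approx (X',\omega_{X'})$, and Lemma~\ref{lem:tower}
yields~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The type of an admissible surjective $\varphi$ satisfies the stated
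inequalities, and the Picard group has rank $k-m$. By
Theorem~\ref{thm:main} and Proposition~\ref{prop:invariants}, it only
remains to realize each tuple. Choose a surjection
$q \colon \ZZ^{k-k_1} \to \ZZ^{m-k_1}$ and define $\varphi$ as in the proof
of Proposition~\ref{prop:normalform}. The total space of a line bundle
$\LL$ over $B := B(A,\one,\ker(\varphi))$ is a variety as in
Theorem~\ref{thm:main}. Its canonical bundle is the pullback of
$\omega_B \otimes \LL^{-1}$, which runs through all of $\Pic(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
The condition is obviously sufficient. Conversely, after adding trivial
summands, we have an isomorphism $F \colon X \to X'$. The open set
$B_0' \subseteq B'$ where $z$ avoids the values $a_i'$ is fibred by tori.
By the last part of the proof of Proposition~\ref{prop:structure}, every
polynomial curve in $B'$ that meets $B_0'$ is constant. Thus
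$X \to X' \to B'$ is constant on the general fibre of $X \to B$, and hence
on all fibres. The same holds for $F^{-1}$. So $F$ descends to an
isomorphism $B \to B'$, and its fibrewise derivative along the zero section
is an isomorphism of vector bundles.
\end{proof}

\section{Example: affine threefolds}
\label{sec:ex}

We spell out the classification for the types $(2;1,\ldots,1)$. Here
$b_2 = r-2$ and $b_3 = r-1$. Recall that a smooth affine complete
intersection has $c_1=0$.

\begin{example}
Let $P,Q \in \CC[z]$ be nonconstant polynomials such that $PQ$ has only
simple roots, and consider
$$
Y_{P,Q} \ := \ \{x_1y_1 = P(z), \ x_2y_2 = Q(z)\} \ \subseteq \ \CC^5.
$$
This is $B(A,\one,\ker(\varphi))$, where $A$ lists the roots of $PQ$, all
$k_i$ equal one, and $\varphi \colon \ZZ^r \to \ZZ^2$ sends the basis
vectors belonging to $P$ to $(1,0)$ and the others to $(0,1)$. By
Theorem~\ref{thm:main}, the number $r = \deg(P)+\deg(Q)$ is the only
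stable invariant of $Y_{P,Q}$. For instance,
$$
\{uv = (xy)^3-1\}
\qquad\text{and}\qquad
\{x_1y_1 = z^2-1, \ x_2y_2 = z^2-4\}
$$
are stably isomorphic. Their prevarieties $Z(\varphi)$ arise from
$\CC^2 \setminus \{0\}$ by taking the punctured axes with multiplicities
$1,3$ and $2,2$, respectively. So they are not isomorphic, and
Proposition~\ref{prop:slide} is what connects them.
\end{example}

\begin{example}
For positive integers with $\gcd(a,b) = \gcd(c,d) = 1$, consider the
factorial threefold
$$
X_{a,b,c,d} \ := \ \{x^ay^b - u^cv^d = 1\} \ \subseteq \ \CC^4.
$$
By Proposition~\ref{prop:structure} and Theorem~\ref{thm:main}, it is
stably isomorphic to $\SL(2)$ if and only if one of the four exponents
equals one; the case $b=d=1$ is that of~\cite{DuFi}. By the join
theorem~\cite{Ok}, every $X_{a,b,c,d}$ is homotopy equivalent to the
three-sphere. Thus domination by an affine space cannot be dropped
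from Theorem~\ref{thm:main}.
\end{example}

\end{document}
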